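\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[No $\tau$-function left behind]{No $\tau$-function left behind: a converse to the KP integrability of topological recursion}
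\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological recursion on a spectral curve of genus zero produces a $\tau$-function of the KP hierarchy. In the other direction, spectral curves have been found for special families of $\tau$-functions, most recently by Hahn and Kramer for Hurwitz numbers of fixed leakiness.

We prove a converse for all $\tau$-functions. Every KP $\tau$-function with a genus expansion is produced by the original Chekhov--Eynard--Orantin recursion on a curve $(\C,x,y)$, where $x$ and $y$ are entire, the ramification is simple, and the bidifferential is the standard one. The sums over the ramification points converge absolutely, and the $\tau$-function is read off from the asymptotic expansion at infinity. In particular, this applies to the Hurwitz numbers of every lower triangular cut-and-join operator, with any number of diagonals and any quantum corrections compatible with the genus expansion.

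Moreover, any finite set of coefficients of such a $\tau$-function is computed exactly by a rational spectral curve of Lambert type. Hence the KP equations account for all universal polynomial relations of topological recursion on rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Many generating series in enumerative geometry carry two structures. They are $\tau$-functions of the Kadomtsev--Petviashvili (KP) hierarchy, as Okounkov showed for Hurwitz numbers \cite{Ok00}. Their coefficients are also computed by topological recursion \cite{CEO06,EO07}, which builds multidifferentials $\omega_{g,n}$ from a spectral curve $(\Sigma,x,y,B)$ by taking residues at the zeroes of $dx$.

One implication between these structures is understood. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin proved that topological recursion on $\PP^1$ always yields a KP $\tau$-function \cite{ABDKSb,ABDKSc}; see also the work of Guo, Ji, and Zhang \cite{GJZ}. They also showed that KP integrability forces the spectral curve to have genus zero \cite{ABDKSa}.

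The opposite problem is to start from a $\tau$-function and find a spectral curve. It has been solved for large families of hypergeometric $\tau$-functions \cite{ACEH20,BDKS,BCCG}, which come from diagonal cut-and-join operators. Motivated by the leaky Hurwitz numbers of Cavalieri, Markwig, and Ranganathan \cite{CMR25}, Hahn and Kramer \cite{HK26} asked how the whole infinite general linear group appears in topological recursion. They obtained candidate curves from Hamiltonian flows. They proved topological recursion for a class of operators with one non-zero diagonal, a rational symbol, and no quantum corrections.

\subsection{Adding ramification}
There seems to be an obstruction to a general converse, which is pointed out in \cite{HK26}. The expansions of $\omega_{0,1}$ and $\omega_{0,2}$ determine the Taylor series of the spectral curve, and the curve determines all $\omega_{g,n}$. However, infinitely many $\tau$-functions share the same $\omega_{0,1}$ and $\omega_{0,2}$. So one expects at most one of them to satisfy topological recursion. The others should need extra input in every topology, such as the blobs of \cite{BS17,ABDKSd}.

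This argument assumes that the curve is analytic at the point of expansion. An entire function is not determined by its asymptotic series at infinity. It can be changed by terms that are flat in the directions of expansion and that create new ramification points in another direction. Spectral curves with essential singularities or infinitely many ramification points have been studied by Bouchard, Kramer, and Weller \cite{BKW} and by Weller \cite{Wel26}. We show that the additional ramification points can carry all of the missing information.

\subsection{Our results}
We call a spectral curve $(\C,x,y)$ \emph{tame} if $x$ and $y$ are entire and satisfy three conditions (Definition~\ref{def:tame}). The ramification points are simple and lie in a half-strip. The product $x''y'$ grows fast along them. Outside the half-strip, $e^x$ and $y$ have asymptotic expansions at infinity. On such a curve the usual residue formula converges absolutely, with no regularisation and no contribution from infinity.

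Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{A series with a genus expansion is a KP $\tau$-function if and only if it is the partition function of topological recursion on a tame spectral curve.}
\end{quote}
No convergence, rationality, or genericity is assumed. Setting $\hbar=1$, we obtain every point of the big cell of the Sato Grassmannian (Corollary~\ref{cor:bigcell}). We also obtain topological recursion for all lower triangular cut-and-join operators in the setting of \cite{HK26} (Corollary~\ref{cor:CJ}). These include the operator of the original leaky Hurwitz numbers.

There is an algebraic counterpart, Theorem~\ref{thm:Lambert}. Any finite set of coefficients of a KP $\tau$-function with a genus expansion is computed exactly by a curve
\[
x=\log w+A(w),\qquad y=Q(w)
\]
with polynomials $A$ and $Q$. This determines all universal polynomial relations of topological recursion on $\PP^1$ (Corollary~\ref{cor:relations}). It also holds in formal families, and so it applies to negative leakiness.

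The proof is a non-linear version of the proof of Borel's theorem on Taylor series. A $\tau$-function is determined by its coefficients indexed by hook partitions \cite{DN89,NZ}, and we fix these one at a time. The main new tool is a distant cluster of ramification points, placed at the vertices of a regular polygon. It shifts one chosen coefficient by any desired amount, while its effect on all earlier coefficients tends to zero.

\subsection{Future work}
Our results are existence theorems, and they leave several questions open.
\begin{itemize}
\item The curves we construct depend on many choices. We do not know a canonical one, and we do not decide which $\tau$-functions come from a single algebraic curve.
\item Over $\C[[\beta]]$, which is needed for negative leakiness, we prove only the statement about finitely many coefficients.
\item We expect analogues for the multi-component KP hierarchy, with several points of expansion.
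\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} recalls what we need about KP and topological recursion. Section~\ref{sec:tame} describes how the recursion depends on local data and introduces tame curves. Section~\ref{sec:cluster} constructs the clusters. We prove the algebraic statement in Section~\ref{sec:Lambert} and the main theorem in Section~\ref{sec:main}. Section~\ref{sec:CJ} applies both to Hurwitz numbers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $g\ge0$ and $n\ge1$ we write
\[
\chi=2g-2+n,\qquad d=3g-3+n,
\]
and we call $(g,n)$ stable if $\chi>0$. The pair $(\chi,d)$ determines $(g,n)$, and only finitely many $(g,n)$ have a given $d$. A \emph{hook} is a partition $(m,1^{n-1})$ with $m,n\ge1$.

We will use the following standard form of the inverse function theorem.

\begin{lemma}\label{lem:IFT}
Let $\Phi_R$ be holomorphic maps from a neighbourhood of $\theta_0\in\C^j$ to $\C^j$ that converge uniformly to $\Phi$ as $R\to\infty$. Suppose that $d\Phi(\theta_0)$ is invertible. Then for large $R$ there are points $\theta_R\to\theta_0$ such that $\Phi_R(\theta_R)=\Phi(\theta_0)$ and $d\Phi_R(\theta_R)$ is invertible.
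\end{lemma}

\subsection{KP $\tau$-functions}

\begin{definition}
Let $h_{g;\mu}$ be complex numbers indexed by $g\ge0$ and non-empty partitions $\mu$. Their \emph{partition function} is
\begin{equation}\label{eq:Z}
Z=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\ge1}h_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}\in\C((\hbar))[[p_1,p_2,\dots]].
\end{equation}
We call $Z$ a \emph{topological $\tau$-function} if it satisfies the Hirota equations of the KP hierarchy in the times $p_k/k$. The $h_{g;\mu}$ with $\mu$ a hook are its \emph{hook numbers}. We use the same terms for coefficients in $\C[[\beta]]$.
\end{definition}

Each coefficient, in $\hbar$ and $p$, of a Hirota equation is a polynomial in finitely many $h_{g;\mu}$. The next lemma is a form of a result of Dubrovin and Natanzon \cite{DN89}; see also \cite{NZ}. We include a proof.

\begin{lemma}\label{lem:hooks}
Let $\tau$ be a KP $\tau$-function over a field of characteristic zero, with $\tau(0)=1$. The coefficient of $p_\mu$ in $\log\tau$ is a universal polynomial in the coefficients of the $p_\kappa$ in $\log\tau$, where $\kappa$ runs over hooks with $|\kappa|\le|\mu|$.

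Consequently, for topological $\tau$-functions each $h_{g;\mu}$ is a universal polynomial $U_{g;\mu}$ in finitely many hook numbers.
\end{lemma}

\begin{proof}
Expand $\tau=\sum\pi_\lambda s_\lambda$ in Schur functions. The Pl\"ucker relations give the Giambelli formula $\pi_\lambda=\det(\pi_{(a_i|b_j)})$ in Frobenius notation \cite{HB21}. Hence the part of $\log\tau$ of degree $D$ is
\[
\sum_{b=0}^{D-1}\pi_{(D-1-b|b)}\,s_{(D-1-b|b)}
\]
plus terms that are polynomial in the $\pi_\kappa$ for smaller hooks $\kappa$. By induction on $D$, it suffices to show that the $D\times D$ matrix of hook characters on hook conjugacy classes is invertible.

The hook representations are the exterior powers of the standard representation $V$ of $S_D$. On the class $(m,1^{D-m})$ we therefore have
\[
\sum_b(-t)^b\operatorname{tr}_{\Lambda^bV}=(1-t^m)(1-t)^{D-m-1}.
\]
For $m=1,\dots,D$ these polynomials vanish at $t=1$ to the distinct orders $D-m$, so they are linearly independent. The last claim follows by taking coefficients in $\hbar$.
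\end{proof}

\subsection{Topological recursion}
Our spectral curves are open subsets of $\PP^1$ with coordinate $z$, and we always take
\[
\omega_{0,1}=y\,dx,\qquad \omega_{0,2}=B=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\]
Let $\cR$ be the set of zeroes of $dx$. We require these to be simple, and $dy$ to be regular and non-zero there. Let $\sigma_q$ be the local involution at $q\in\cR$ that preserves $x$. With $I=\{1,\dots,n\}$, the recursion of \cite{CEO06,EO07} is
\begin{equation}\label{eq:TR}
\begin{split}
\omega_{g,n+1}(z_0,z_I)=\sum_{q\in\cR}\Res_{z=q}K_q(z_0,z)\Big(&\omega_{g-1,n+2}(z,\sigma_qz,z_I)\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma_qz,z_{I_2})\Big).
\end{split}
\end{equation}
Here the prime excludes terms containing $\omega_{0,1}$, and
\[
K_q(z_0,z)=\frac{\frac12\int_{\sigma_qz}^zB(z_0,\cdot)}{(y(z)-y(\sigma_qz))\,dx(z)}.
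\]
The resulting multidifferentials are symmetric. We expand them at $z=\infty$.

\begin{definition}\label{def:frame}
A \emph{frame} is a pair of formal series $\hat X\in z^{-1}+z^{-2}\C[[z^{-1}]]$ and $\hat y\in z^{-1}\C[[z^{-1}]]$. Suppose we are given a frame and the expansions of the stable $\omega_{g,n}$ at infinity. We put $\omega_{0,1}=\hat y\,d\hat X/\hat X$ and define numbers $h_{g;\mu}$ by
\[
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{d\hat X_1\,d\hat X_2}{(\hat X_1-\hat X_2)^2}=\sum_{\mu_1,\dots,\mu_n\ge1}h_{g;\mu}\prod_{i=1}^nd(\hat X_i^{\mu_i}),\qquad \hat X_i=\hat X(z_i).
\]
Their partition function is \eqref{eq:Z}. For stable $(g,n)$ and $m\ge0$ we also define
\[
a_{g,n,m}=[z_1^{-m-2}z_2^{-2}\cdots z_n^{-2}]\,\frac{\omega_{g,n}}{dz_1\cdots dz_n}.
\]
These numbers do not depend on the frame.
\end{definition}

Each $h_{g;\mu}$ is a polynomial in finitely many coefficients of the frame and of $\omega_{g,n}$.

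\begin{lemma}\label{lem:targets}
Prescribe arbitrary values for all hook numbers. There are a frame and numbers $b_{g,n,m}$ such that any system with this frame and with $a_{g,n,m}=b_{g,n,m}$ has these hook numbers. Each hook number involves only finitely many coefficients of the frame and finitely many $a_{g,n,m}$.
\end{lemma}

\begin{proof}
Define the frame by
\[
z=\hat X^{-1}-\sum_{m\ge1}h_{0;(m,1)}\hat X^m,\qquad \hat y=\sum_{m\ge1}m\,h_{0;(m)}\hat X^m.
\]
The numbers of type $(0,1)$ are then correct. Those of type $(0,2)$ are the coefficients of
\[
\log\frac{z_1-z_2}{\hat X_1^{-1}-\hat X_2^{-1}}=\log\Big(1+\hat X_1\hat X_2\sum_{m\ge1}h_{0;(m,1)}\frac{\hat X_1^m-\hat X_2^m}{\hat X_1-\hat X_2}\Big).
\]
The coefficient of $\hat X_1^m\hat X_2$ is $h_{0;(m,1)}$, as required.

For stable $(g,n)$, use $d(\hat X^k)=-kz^{-k-1}(1+O(z^{-1}))\,dz$. It shows that $a_{g,n,m}$ equals $(-1)^n(m+1)h_{g;(m+1,1^{n-1})}$ plus a linear combination of the $h_{g;(k,1^{n-1})}$ with $k\le m$. This is an invertible triangular system.
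\end{proof}

We use two known results on topological recursion.

\begin{theorem}[{\cite{ABDKSb}, \cite[Theorem 6.4]{ABDKSc}}]\label{thm:ABDKS}
Let $dx$ and $dy$ be meromorphic on $\PP^1$ and as above, with $\infty\notin\cR$. For every frame in which $\hat X$ is a convergent local coordinate, the partition function is a topological $\tau$-function.
\end{theorem}

The series $\hat y$ plays no role here. It only contributes a linear term to $\log Z$, which does not affect the KP equations.

\begin{theorem}[{special case of \cite[Theorem 1.1]{Eyn07}}]\label{thm:Eynard}
Suppose $d=3g-3+n\ge1$. For $x=z^2/2$ and $y=z+tz^{2d+1}$,
\[
\omega_{g,n}=(-1)^n\sum_{k_1,\dots,k_n\ge0}\Big(\int_{\Mbar_{g,n}}\big(1-(2d+1)!!\,t\,\kappa_d\big)\prod_{i=1}^n\psi_i^{k_i}\Big)\prod_{i=1}^n\frac{(2k_i+1)!!\,dz_i}{z_i^{2k_i+2}}.
\]
\end{theorem}

\section{Tame spectral curves}\label{sec:tame}

\subsection{Dependence on local data}
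The \emph{local data} at $q\in\cR$ are the numbers $c(q)=1/(x''(q)y'(q))$ and $\xi_l(q),\eta_l(q)$ for $l\ge1$, where
\begin{align*}
x(q+u)&=x(q)+\tfrac12x''(q)\,u^2\Big(1+\sum_{l\ge1}\xi_l(q)u^l\Big),\\
y(q+u)&=y(q)+y'(q)\,u\Big(1+\sum_{l\ge1}\eta_l(q)u^l\Big).
\end{align*}
The local data \emph{up to order $K$} are $c$ and the $\xi_l,\eta_l$ with $l\le K$.

A \emph{configuration} $\cD$ is a finite set $\cR\subset\C$ with arbitrary local data, subject to $c(q)\neq0$. The recursion \eqref{eq:TR} makes sense for any configuration.

The following lemma is a coarse form of the diagrammatic expansion of \cite{EO07}. We give $\xi_l$ and $\eta_l$ weight $l$, and we give $(q-q')^{-1}$ weight $1$.

\begin{lemma}\label{lem:structure}
For stable $(g,n)$ and any configuration,
\begin{equation}\label{eq:structure}
\omega_{g,n}=\sum_{(q_1,\dots,q_\chi)\in\cR^\chi}c(q_1)\cdots c(q_\chi)\,T_{g,n}(q_1,\dots,q_\chi).
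\end{equation}
Here $T_{g,n}$ is a finite linear combination of terms
\[
M\prod_{i=1}^n\frac{dz_i}{(z_i-q_{a_i})^{l_i+2}},\qquad l_i\ge0,
\]
where $M$ is a monomial in the $\xi_l(q_a)$, the $\eta_l(q_a)$, and the $(q_a-q_b)^{-1}$ with $q_a\ne q_b$. The combination depends only on $(g,n)$ and on which of the $q_a$ coincide. In each term:
\begin{enumerate}
\item $\operatorname{wt}(M)+\sum_il_i=2d$;
\item $M$ contains a factor $(q_a-q_b)^{-1}$, unless all the $q_a$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\chi$, and let $q_1=q$ be the point of the residue in \eqref{eq:TR}. Put $u=z-q$. Give weight $-1$ to $u$, $du$, $z_i-q_a$, and $dz_i$, so that $B$ has weight $0$.

In the coordinate $u$, the involution is a series $\sigma(u)=-u+\cdots$ of weight $-1$, whose coefficients are polynomials in the $\xi_l(q)$. The numerator of $K_q$ is
\[
\frac12\sum_{l\ge0}\big(u^{l+1}-\sigma(u)^{l+1}\big)\frac{dz_0}{(z_0-q)^{l+2}}.
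\]
The denominator is $2c(q)^{-1}u^2(1+O(u))\,du$. The last bracket has weight $0$, and its coefficients are polynomials in the $\xi_l(q)$ and $\eta_l(q)$. So $K_q/c(q)$ has weight $3$.

Now expand the bracket of \eqref{eq:TR} in $u$. A factor $B(z,z_i)$ or $B(\sigma_qz,z_i)$ produces forms $dz_i/(z_i-q)^{l+2}$. A form $dz/(z-q_a)^{l+2}$ in a stable factor equals $du/u^{l+2}$ if $q_a=q$. Otherwise each of its Taylor coefficients is a multiple of a positive power of $(q-q_a)^{-1}$. The same holds at $\sigma_qz$.

The values of $\chi$ of the factors add up to one less than that of the left side. Taking the residue therefore gives \eqref{eq:structure}, with $T_{g,n}$ of weight $3\chi$. Since $dz_i/(z_i-q_{a_i})^{l_i+2}$ has weight $l_i+1$ and $3\chi-n=2d$, we get (1).

For (2), suppose that some stable factor involves a point other than $q$. If the points of this factor are not all equal, apply the induction hypothesis. If they all equal $q'\ne q$, its expansion in $u$ supplies a factor $(q-q')^{-1}$.
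\end{proof}

A direct calculation gives
\begin{equation}\label{eq:03}
\omega_{0,3}=-\sum_{q\in\cR}c(q)\prod_{i=1}^3\frac{dz_i}{(z_i-q)^2}.
\end{equation}
The other topologies contain a term of the same shape.

\begin{lemma}\label{lem:top}
A stable $\omega_{g,n}$ depends only on the points of $\cR$ and their local data up to order $2d$. If $d\ge1$, the sum of the terms involving some $\eta_{2d}(q)$ is
\[
\gamma_{g,n}\sum_{q\in\cR}c(q)^\chi\,\eta_{2d}(q)\prod_{i=1}^n\frac{dz_i}{(z_i-q)^2},\qquad \gamma_{g,n}=(-1)^{n+1}\frac{(2d+1)!!}{24^g\,g!}\neq0.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:structure}(1). By the same statement, a term involving $\eta_{2d}(q)$ has $M=\eta_{2d}(q)$ and all $l_i=0$. By (2), all its points equal $q$. The constant is universal, so Theorem~\ref{thm:Eynard} determines it, using
\[
\int_{\Mbar_{g,n}}\kappa_d=\int_{\Mbar_{g,n+1}}\psi_{n+1}^{d+1}=\frac1{24^g\,g!}.\qedhere
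\]
\end{proof}

\subsection{Infinitely many ramification points}
For $r\ge0$, let $E_r$ be the complement in $\C$ of the half-strip $\{\operatorname{Re}z>r,\ |\operatorname{Im}z|<2\}$.

\begin{definition}\label{def:tame}
A \emph{tame spectral curve} $(\C,x,y)$ consists of entire functions $x$ and $y$ with the following properties.
\begin{enumerate}
\item[(T1)] The zeroes $q\in\cR$ of $dx$ are simple, are not zeroes of $dy$, and satisfy $\operatorname{Re}q\ge1$ and $|\operatorname{Im}q|\le1$.
\item[(T2)] For every $L\ge1$ we have $\sum_{q\in\cR}|c(q)|\,\|q\|_L^L<\infty$, where
\[
\|q\|_L=|q|+\max_{q'\in\cR\setminus\{q\}}|q-q'|^{-1}+\sum_{l\le L}\big(|\xi_l(q)|+|\eta_l(q)|\big).
\]
\item[(T3)] There is a frame such that $e^x\sim\hat X$ and $y\sim\hat y$ as asymptotic series for $z\to\infty$ in $E_0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:convergence}
On a tame spectral curve, the sums over $\cR$ in \eqref{eq:TR} converge absolutely and locally uniformly away from the poles. They define symmetric meromorphic multidifferentials on $\C^n$, given by \eqref{eq:structure}.

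The stable $\omega_{g,n}$ have asymptotic expansions at infinity in $E_0^n$. Their coefficients are the absolutely convergent series obtained by expanding \eqref{eq:structure} termwise.
\end{proposition}

\begin{proof}
A monomial $M$ in Lemma~\ref{lem:structure} has at most $2d$ factors. So $|M|\le\prod_a\|q_a\|_L^{2d}$ for $L\ge2d$. By (T2), the series \eqref{eq:structure} converges absolutely and locally uniformly on $(\C\setminus\cR)^n$. This remains true after inserting any fixed powers of the $|q_a|$. The pole orders are at most $2d+2$, so the sum is meromorphic. It is the limit of the multidifferentials of finite subsets of $\cR$, so it is symmetric.

For a finite subset, the residue at $q$ in \eqref{eq:TR} is the part of \eqref{eq:structure} with $q_1=q$. A residue is an integral over a small circle, so this identity passes to the limit. Summing over $q$ proves \eqref{eq:TR} and its absolute convergence.

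Finally, $|z-q|\ge1$ for $z\in E_0$ and $q\in\cR$. Differentiate
\[
\frac1{z-q}=\sum_{k<J}\frac{q^k}{z^{k+1}}+\frac{q^J}{z^J(z-q)}
\]
with respect to $q$. This shows that $(z-q)^{-l}$ differs from its expansion up to $z^{-J}$ by at most $C_{J,l}|q|^J|z|^{-J}$. The powers of $|q|$ are summable, so we may expand termwise, with an error $O(\max_i|z_i|^{-J})$.
\end{proof}

Thus Definition~\ref{def:frame} assigns numbers $h_{g;\mu}$ and a partition function to every tame curve.

\section{Clusters of ramification points}\label{sec:cluster}

In this section we construct configurations with prescribed values of finitely many $a_{g,n,m}$. To a triple $(g,n,m)$ with $(g,n)$ stable and $m\ge0$ we attach
\[
\nu=d+\chi+m,\qquad N=d+\sqrt m .
\]
We list the triples as $\alpha_1,\alpha_2,\dots$ in order of non-decreasing $\nu$. We write $a_j=a_{\alpha_j}$, and $d_j,\chi_j,m_j,\nu_j,N_j$ for the quantities attached to $\alpha_j$. Both $\nu_j$ and $N_j$ tend to infinity. Since $(d,\chi,m)$ determines the triple, the ordering has the following property:
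\begin{equation}\label{eq:order}
\text{if $i<j$, $d_i\ge d_j$, and $\chi_i\ge\chi_j$, then $m_i<m_j$.}
\end{equation}

By \eqref{eq:03}, we have $a_{0,3,m}=-(m+1)\sum_qc(q)q^m$. So prescribing these numbers is a moment problem, and a distant point with small $c(q)$ changes a high moment while hardly changing the lower ones. Lemma~\ref{lem:top} suggests treating $(g,n)$ in the same way, using $c^\chi\eta_{2d}$. However, a single such point also contributes through other monomials in $c$ and $\eta_{2d}$, and these may be large. We remove them with a cyclic symmetry.

\begin{lemma}\label{lem:cluster}
Fix $j$, write $\alpha_j=(g,n,m)$, and let $\chi,d,\nu,N$ be the associated quantities. Let $\cD^\theta$ be configurations on a fixed set of points, depending continuously on $\theta$ in a compact set. Let $\lambda$ range over a compact subset of $\C$.

There is an integer $P\ge2$ such that for large real $R$ there are configurations $\cC_R^\lambda$ on the set $\{q:(q-R)^P=1\}$, with local data affine in $\lambda$, that have the following properties.
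\begin{enumerate}
\item All $\xi_l$ vanish, $\eta_l=0$ for $l\ne2d$, and $|c(q)|\le R^{1-N}$. If $m>N\chi$, then all $|\eta_l(q)|\le1$.
\item For $i\le j$, uniformly in $\theta$ and $\lambda$,
\[
\lim_{R\to\infty}a_i(\cD^\theta\sqcup\cC_R^\lambda)=a_i(\cD^\theta)+\delta_{i,j}\,\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof are independent of $R$, $\theta$, and $\lambda$. We compute $a_i$ from \eqref{eq:structure}, using
\begin{equation}\label{eq:leg}
[z^{-m_i-2}](z-q)^{-l-2}=\binom{m_i+1}{l+1}q^{m_i-l},
\end{equation}
which is a polynomial in $q$ of degree at most $m_i$. The variables $z_2,z_3,\dots$ contribute factors $0$ or $1$.

\emph{The case $d=0$.} Here $(g,n)=(0,3)$. Take $P=2$, let all $\xi_l$ and $\eta_l$ vanish, fix $\kappa>\max|\lambda|$, and put
\[
c(R+1)=-\frac{\lambda+\kappa}{m+1}R^{-m},\qquad c(R-1)=\frac{\kappa}{m+1}R^{-m}.
\]
Property (1) holds because $N=\sqrt m\le m$. By \eqref{eq:leg}, every term of $a_i$ that involves a new point is $O(R^{m_i-m})$. For $i<j$ this tends to zero by \eqref{eq:order}. For $i=j$ the claim follows from \eqref{eq:03}.

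\emph{The case $d\ge1$: the cluster.} Put
\[
s=\nu^3+2\nu+1,\qquad P=2s\nu^2,\qquad \zeta=e^{2\pi\sqrt{-1}/P}.
\]
Let $\cC(\rho,\varepsilon,t)$ be the configuration with points and local data
\[
q_\ell=R+\rho\zeta^\ell,\qquad c(q_\ell)=\varepsilon\zeta^{s\ell},\qquad \eta_{2d}(q_\ell)=t\zeta^{-s\chi\ell}\qquad(\ell\in\Z/P\Z),
\]
all other local data being zero. We define $\cC_R^\lambda$ by the values
\begin{equation}\label{eq:values}
\rho=1,\qquad \varepsilon=R^{-N},\qquad t=\frac{\lambda\,R^{N\chi-m}}{\gamma_{g,n}\,P\,(m+1)}.
\end{equation}
Then (1) holds for large $R$.

To prove (2), fix $i\le j$, so that $d_i,\chi_i,m_i\le\nu$. For the moment, keep $\rho,\varepsilon,t$ variable. By Lemma~\ref{lem:structure},
\[
a_i\big(\cD^\theta\sqcup\cC(\rho,\varepsilon,t)\big)=\sum_{\substack{0\le u\le\chi_i\\ 0\le v\le d_i/d}}\varepsilon^ut^vA_{u,v}(\rho),\qquad A_{0,0}=a_i(\cD^\theta).
\]
For large $R$, the function $A_{u,v}$ is holomorphic on $0<|\rho|\le R/2$. By Lemma~\ref{lem:structure}(1), its pole at $0$ has order at most $2\nu$. For $1\le|\rho|\le R/2$, the distances between distinct points are bounded below, and all points are $O(R)$. So \eqref{eq:leg} gives
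\begin{equation}\label{eq:Abound}
|A_{u,v}(\rho)|\le CR^{m_i}\qquad(1\le|\rho|\le R/2).
\end{equation}

\emph{Terms with $u\ne\chi v$.} Shifting $\ell$ by one shows that $\cC(\zeta\rho,\zeta^s\varepsilon,\zeta^{-s\chi}t)=\cC(\rho,\varepsilon,t)$. Hence the Laurent series of $A_{u,v}$ contains only powers $\rho^k$ with
\[
k\equiv-s(u-\chi v)\pmod P.
\]
We have $1\le|u-\chi v|\le\nu^2$, so $s\le|s(u-\chi v)|\le P/2$. Therefore $|k|\ge s$. Since $k\ge-2\nu>-s$, in fact $k\ge s$. Applying the maximum principle to $\rho^{-s}A_{u,v}$ on $|\rho|\le R/2$, we find
\[
|A_{u,v}(1)|\le CR^{m_i}(2/R)^s.
\]
At the values \eqref{eq:values} we have $\varepsilon^ut^v=O(R^{\nu^3})$, because $N,\chi,v\le\nu$. So these terms are $O(R^{\nu^3+\nu-s})$ and tend to zero.

\emph{Terms with $u=\chi v$ and $v\ge1$.} These occur only if $\chi_i\ge\chi$ and $d_i\ge d$. At the values \eqref{eq:values} we have $(\varepsilon^\chi t)^v=O(R^{-m})$, so by \eqref{eq:Abound} these terms are $O(R^{m_i-m})$. For $i<j$ they tend to zero by \eqref{eq:order}. For $i=j$ only $v=1$ occurs, and Lemma~\ref{lem:top} shows that the term equals
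\[
\gamma_{g,n}\,\varepsilon^\chi t\sum_{\ell\in\Z/P\Z}(m+1)(R+\zeta^\ell)^m .
\]
This tends to $\lambda$.
\end{proof}

The cluster leaves small errors in the earlier coefficients. We remove them by adjusting the local data at the earlier points. Fix any sequence $b_1,b_2,\dots$ of complex numbers.

\begin{definition}
A configuration is \emph{$j$-regular} if $a_i=b_i$ for all $i\le j$, and the differentials of $a_1,\dots,a_j$ with respect to the variables $c(q)$ and $\eta_l(q)$ are linearly independent there.
\end{definition}

By Lemma~\ref{lem:top}, this depends only on the points and their local data up to order $2\nu_j$. The empty configuration is $0$-regular.

\begin{proposition}\label{prop:step}
Let $\cD$ be $(j-1)$-regular. There is an integer $P$ such that for all large $R$ there is a $j$-regular configuration $\cD_R\sqcup\cC_R$ of the following form.
\begin{itemize}
\item $\cC_R$ is supported on $\{q:(q-R)^P=1\}$ and has property (1) of Lemma~\ref{lem:cluster}.
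\item $\cD_R$ has the same points and the same $\xi_l$ as $\cD$, and its other local data converge to those of $\cD$ as $R\to\infty$.
\end{itemize}
In particular, $j$-regular configurations in $\C^*$ exist for every $j$.
\end{proposition}

\begin{proof}
By regularity, we can shift $j-1$ of the variables $c(q),\eta_l(q)$ by parameters $\theta\in\C^{j-1}$, so that $\theta\mapsto(a_i(\cD^\theta))_{i<j}$ has invertible differential at $0$. Put $\lambda_0=b_j-a_j(\cD)$. By Lemma~\ref{lem:cluster}, the holomorphic maps
\[
\Phi_R(\theta,\lambda)=\big(a_i(\cD^\theta\sqcup\cC_R^\lambda)\big)_{i\le j}
\]
converge uniformly near $(0,\lambda_0)$ to
\[
\Phi(\theta,\lambda)=\big(a_1(\cD^\theta),\dots,a_{j-1}(\cD^\theta),\,a_j(\cD^\theta)+\lambda\big).
\]
We have $\Phi(0,\lambda_0)=(b_1,\dots,b_j)$, and $d\Phi(0,\lambda_0)$ is block triangular and invertible. Now apply Lemma~\ref{lem:IFT}.
\end{proof}

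\section{Rational curves for finitely many coefficients}\label{sec:Lambert}

\begin{definition}
Put $w=1/z$. A \emph{Lambert curve} is a spectral curve on $\PP^1$ of the form
\[
x=\log w+A(w),\qquad y=Q(w),\qquad A,Q\in w\C[w],
\]
such that the zeroes of $dx$ are simple and are not zeroes of $dy$. Its frame is $(we^{A(w)},Q(w))$.
\end{definition}

The case $A=-w$, $Q=w$ is the curve of simple Hurwitz numbers. The Lambert curves with $\deg A$ fixed and $\deg Q$ bounded form an open subset of an affine space, on which the $h_{g;\mu}$ and the $a_j$ are holomorphic. A \emph{Lambert curve over $\C[[\beta]]$} is a formal arc in such an open set.

\begin{theorem}\label{thm:Lambert}
Let $\Bbbk$ be $\C$ or $\C[[\beta]]$.
\begin{enumerate}
\item Any prescribed values in $\Bbbk$ of finitely many hook numbers are attained by a Lambert curve over $\Bbbk$.
\item Any finitely many coefficients $h_{g;\mu}$ of a topological $\tau$-function over $\Bbbk$ equal those of a single Lambert curve over $\Bbbk$.
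\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:relations}
The ideal of polynomials in the variables $h_{g;\mu}$ that vanish on all Lambert curves is generated by the relations $h_{g;\mu}-U_{g;\mu}$ of Lemma~\ref{lem:hooks}. In particular, a polynomial identity that holds for topological recursion on all rational spectral curves holds for every topological $\tau$-function.
\end{corollary}

\begin{proof}
These relations hold on Lambert curves by Theorem~\ref{thm:ABDKS}. Modulo them, every polynomial is equivalent to a polynomial in the hook numbers. If the latter vanishes on all Lambert curves, it is zero by Theorem~\ref{thm:Lambert}(1).
\end{proof}

To prove the theorem, we interpolate a configuration by polynomials. This creates unwanted ramification points, which we suppress by making $dy$ large there.

\begin{lemma}\label{lem:interpolate}
Fix a frame and an integer $K\ge1$. Let $\cD^\theta$ be a holomorphic family of configurations, with fixed points in $\C^*$ and fixed $\xi_l$, for $\theta$ in a closed ball. For large $\Lambda$ there are Lambert curves $(A,Q^\theta+\Lambda Q_1)$ of bounded degree, with $\deg A\ge K$ and $Q^\theta$ holomorphic in $\theta$, such that:
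\begin{enumerate}
\item their polynomials agree with $\log(z\hat X)$ and $\hat y$, respectively, modulo $w^{K+1}$;
\item for stable $(g,n)$ with $2d\le K$, each coefficient of the expansion of $\omega_{g,n}$ at infinity converges to that of $\cD^\theta$ as $\Lambda\to\infty$, uniformly in $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi=\prod_q(1-qw)$, the product over the points of $\cD^\theta$. We seek $dx$ in the form $\Pi\,A_1\,dw/w$ with a polynomial $A_1$. We require (1), and at each $q$ we require $x''(q)=1$ and the given $\xi_1,\dots,\xi_K$. These conditions prescribe finite jets of $A_1$, with non-zero values, at the roots of $w\Pi$. Hermite interpolation provides such an $A_1$.

Replace $A_1$ by $A_1+\delta(w\Pi)^{K+2}$. This preserves the conditions. For generic $\delta$, the number $-\delta$ is not a critical value of $A_1/(w\Pi)^{K+2}$. Then all zeroes of $dx$ are simple, and we may also assume $\deg A\ge K$. Call the zeroes of the new $A_1$ the \emph{extra points}.

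Next choose polynomials $Q^\theta$ by Hermite interpolation, so that (1) holds and the local data at the points $q$ are those of $\cD^\theta$ up to order $K$. Choose a non-zero polynomial $Q_1$ that is divisible by $(w\Pi)^{K+2}$ and has non-zero derivative at every extra point.

As $\Lambda\to\infty$, at each extra point we have $c=O(1/\Lambda)$, while each $\eta_l$ stays bounded and the $\xi_l$ are fixed. So every term of \eqref{eq:structure} that involves an extra point tends to zero. The remaining terms are those of $\cD^\theta$, by Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lambert}]
We first prove (1) over $\C$. By Lemma~\ref{lem:targets}, it suffices to attain given values of the first $K$ coefficients of $A$ and $Q$, together with $a_i=b_i$ for $i\le j$. Here $j$ and $K$ are large, and we may assume $K\ge2\nu_j$.

Take a $j$-regular configuration in $\C^*$. Shift $j$ of the variables $c(q),\eta_l(q)$ by parameters $\theta$, so that $\theta\mapsto(a_i(\cD^\theta))_{i\le j}$ has invertible differential at $0$. Lemmas~\ref{lem:interpolate} and~\ref{lem:IFT} give, for large $\Lambda$, a value of $\theta$ at which the Lambert curve has $a_i=b_i$ for all $i\le j$. The differential of $(a_1,\dots,a_j)$ in the $\theta$-directions is invertible there.

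Now consider the map that sends a Lambert curve to the first $K$ coefficients of $A$ and $Q$, together with $a_1,\dots,a_j$. These coefficients are coordinates on the space of Lambert curves, and they are constant in the $\theta$-directions. So the map is a submersion at the curve just found. Every formal arc through its image therefore lifts. Applying this to the values at $\beta=0$ proves (1) over $\C[[\beta]]$.

For (2), note that the partition function of a Lambert curve is a topological $\tau$-function by Theorem~\ref{thm:ABDKS}. This also holds along formal arcs. By Lemma~\ref{lem:hooks}, it suffices to match finitely many hook numbers.
\end{proof}

The same approximation extends KP integrability to tame curves.

\begin{proposition}\label{prop:tameKP}
The partition function of a tame spectral curve is a topological $\tau$-function.
\end{proposition}

\begin{proof}
Fix one coefficient of one Hirota equation. It is a polynomial in finitely many $h_{g;\mu}$, and it vanishes on Lambert curves. By Lemma~\ref{lem:interpolate} with $K$ large, it vanishes for every configuration in $\C^*$ with every frame. By Proposition~\ref{prop:convergence}, the numbers $h_{g;\mu}$ of a tame curve are limits of those of finite subsets of $\cR$, taken with the same frame.
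\end{proof}

\section{Topological recursion for all KP $\tau$-functions}\label{sec:main}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
A series $Z$ of the form \eqref{eq:Z} is a KP $\tau$-function if and only if it is the partition function of topological recursion on a tame spectral curve. Moreover, any prescribed complex values of all hook numbers are attained by a tame spectral curve.
\end{theorem}

\begin{remark}
Both transcendental features of tame curves are needed. If $\cR$ is finite, then $\sum_ma_{0,3,m}z^{-m}$ is a rational function by \eqref{eq:03}. The theorem shows that for a topological $\tau$-function this series can be arbitrary. Likewise, if $dx$ and $y$ are meromorphic at infinity on a connected curve, then the unstable numbers determine all the others. The theorem shows that the stable hook numbers are independent of them.
\end{remark}

\begin{corollary}\label{cor:bigcell}
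Let $\tau\in\C[[p_1,p_2,\dots]]$ be any KP $\tau$-function with $\tau(0)=1$. There is a tame spectral curve such that for each $\mu$ only finitely many $h_{g;\mu}$ are non-zero, and $Z|_{\hbar=1}=\tau$.
\end{corollary}

\begin{proof}
For each hook $\mu$, prescribe $h_{0;\mu}=\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_n}}\log\tau|_{p=0}$ and $h_{g;\mu}=0$ for $g\ge1$. By Lemma~\ref{lem:hooks} over $\C((\hbar))$, every coefficient of $\log Z$ is a Laurent polynomial in $\hbar$. By the same lemma over $\C$, its value at $\hbar=1$ is the corresponding coefficient of $\log\tau$.
\end{proof}

To prove the theorem, we apply Proposition~\ref{prop:step} infinitely often and realise each step by entire functions. The two processes must alternate. An interpolating function has higher Taylor coefficients that we do not control, and these contribute to later topologies.

\subsection{Approximation by entire functions}
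We use Arakelian's theorem \cite[Chapter IV]{Gai87}. Let $F\subset\C$ be closed, and suppose that $\PP^1\setminus F$ is connected and is locally connected at $\infty$. Then every function holomorphic near $F$ is a uniform limit on $F$ of entire functions. This applies when $F$ is the union of $E_r$ and finitely many disjoint closed discs in $\C\setminus E_r$.

Put $v=1-z$. The principal branches of $\log v$ and $v^{1/3}$ are holomorphic on $\C\setminus[1,\infty)$, which contains $E_0$. There we have $\operatorname{Re}v^{1/3}\ge\frac12|v|^{1/3}$. Choose an entire function $\psi$ with $|\psi+v^{1/3}|\le1$ on $E_0$, and put $\varphi=e^\psi$. Then $\varphi$ is entire and has no zeroes. Since $E_r\setminus E_0$ is bounded, $\varphi$ decays faster than every power of $z$ on each $E_r$.

\begin{lemma}\label{lem:Arakelian}
Let $F$ be the union of $E_r$ and finitely many disjoint closed discs in $\C\setminus E_r$. Let $G_0$ be holomorphic near $F$, and let $\delta>0$. Then there is an entire function $G$ with $|G-G_0|\le\delta|\varphi|$ on $F$. We may also require that $G$ agrees with $G_0$ to a given finite order at finitely many given interior points of $F$.
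\end{lemma}

\begin{proof}
Choose an entire function $G_1$ with $|G_1-G_0/\varphi^2|\le\delta'$ on $F$. Let $H$ be the Hermite interpolation polynomial of $G_1-G_0/\varphi^2$ at the given points. By the Cauchy estimates, its coefficients are $O(\delta')$. Then $G=\varphi^2(G_1-H)$ has the required jets, and on $F$ we have
\[
|G-G_0|\le|\varphi|^2(\delta'+|H|)\le C\delta'|\varphi|.
\]
Take $\delta'$ small.
\end{proof}

\begin{lemma}\label{lem:start}
For every frame there are entire functions $f_0$ and $y_0$ such that $f_0$ has no zeroes, and $f_0\sim\hat X'/\hat X$ and $y_0\sim\hat y$ as $z\to\infty$ in $E_0$.
\end{lemma}

\begin{proof}
We use the classical construction of Borel and Ritt. For a formal series $\sum_{k\ge1}e_kv^{-k}$, put $\delta_k=1/(k!\,(1+|e_k|))$ and consider
\[
\sum_{k\ge1}e_k\big(1-\exp(-\delta_kv^{1/3})\big)v^{-k}.
\]
The $k$-th term is bounded by $|v|^{1/3-k}/k!$. So the sum is holomorphic on $\C\setminus[1,\infty)$, and on $E_0$ it has the given asymptotic expansion.

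Apply this to $\hat y$ and to $\log(v\hat X'/\hat X)$, which both lie in $v^{-1}\C[[v^{-1}]]$. Call the resulting functions $Y$ and $V$. By Lemma~\ref{lem:Arakelian}, there are entire functions $y_0$ and $G$ that are within $|\varphi|$ of $Y$ and of $V-\log v$, respectively, on $E_0$. Put $f_0=e^G$.
\end{proof}

\subsection{The inductive construction}
Fix a frame and a sequence $b_1,b_2,\dots$, and put $K_j=2\nu_j$. We start from the functions of Lemma~\ref{lem:start} and from $r_0=0$. The \emph{configuration of} a pair $(f,y)$ consists of the zeroes of $dx=f\,dz$ and their local data.

\begin{lemma}\label{lem:induction}
For $j\ge1$ there are entire functions $f_j,y_j$ and numbers $r_j,P_j,R_j$ with the following properties.
\begin{enumerate}
\item We have $r_j\ge r_{j-1}+1$ and $R_j\ge\max(r_j+3,P_j,2^j)$. All zeroes of $f_{j-1}$ have real part less than $r_j$.
\item The zeroes of $f_j$ are simple. They are the zeroes of $f_{j-1}$ together with the \emph{$j$-th cluster} $\{q:(q-R_j)^{P_j}=1\}$. The function $y_j'$ does not vanish at these zeroes, and the configuration of $(f_j,y_j)$ is $j$-regular.
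\item On the $j$-th cluster, the local data up to order $K_j$ have property (1) of Lemma~\ref{lem:cluster}.
\item At each zero of $f_{j-1}$, passing from $(f_{j-1},y_{j-1})$ to $(f_j,y_j)$ changes $\log|c|$ by at most $2^{-j}$. For $l\le K_j$, it changes $\eta_l$ by at most $2^{-j}$ and leaves $\xi_l$ unchanged.
\item On $E_{r_j}$ we have $|y_j-y_{j-1}|\le2^{1-j}|\varphi|$. Also $f_j=f_{j-1}e^{\epsilon_j}$ there, with $\epsilon_j$ holomorphic and $|\epsilon_j|\le2^{-j}|\varphi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_j$ as in (1), and apply Proposition~\ref{prop:step} to the configuration of $(f_{j-1},y_{j-1})$. This gives $P_j$ and, for large $R$, a $j$-regular configuration $\cD_R\sqcup\cC_R$.

By Hermite interpolation, there are polynomials $H_R$ of bounded degree such that the pair $(f_{j-1},y_{j-1}+\varphi^2H_R)$ has the local data of $\cD_R$ up to order $K_j$. Their coefficients tend to zero as $R\to\infty$. Fix $R=R_j$ so large that (1) holds, $\cD_R$ satisfies the bounds in (4), and $|\varphi H_R|\le2^{-j}$ on $E_{r_j}$.

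Put $\Pi=(z-R_j)^{P_j}-1$. Let $F$ be the union of $E_{r_j}$ and small disjoint closed discs around the roots of $\Pi$. We apply Lemma~\ref{lem:Arakelian} twice, with $\delta=2^{-j}$. Both times we interpolate to order $K_j+2$ at all zeroes of $f_{j-1}\Pi$.

First, let $y_j$ approximate the function that equals $y_{j-1}+\varphi^2H_R$ near $E_{r_j}$ and equals
\[
c(q)^{-1}(z-q)\Big(1+\sum_l\eta_l(q)(z-q)^l\Big)
\]
near each new point $q$. Here the local data are those of $\cC_R$.

Second, $\Pi$ has no zeroes on a simply connected neighbourhood of $E_{r_j}$. Let $G$ approximate the function that equals $-\log\Pi$ near $E_{r_j}$ and equals
\[
\log\frac{z-q}{f_{j-1}\Pi}
\]
near each new point $q$. Put $f_j=f_{j-1}\Pi e^G$.

Then $f_j$ has exactly the stated zeroes, and (5) holds with $\epsilon_j=G+\log\Pi$. At the old zeroes, $f_j$ agrees with $f_{j-1}$ to the interpolation order. At each new zero it agrees with $z-q$ to that order. Hence the configuration of $(f_j,y_j)$ agrees with $\cD_R\sqcup\cC_R$ up to order $K_j$. This gives (2), (3), and (4).
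\end{proof}

\subsection{The final proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:tameKP} shows that tame curves give topological $\tau$-functions. By Lemma~\ref{lem:hooks}, a topological $\tau$-function is determined by its hook numbers. So it remains to construct a tame curve with arbitrarily prescribed hook numbers. Take the frame and the numbers $b_j$ from Lemma~\ref{lem:targets}, and apply Lemma~\ref{lem:induction}. The item numbers below refer to that lemma.

\emph{The limit curve.} Every compact set lies in $E_{r_j}$ for large $j$. By (5), the functions $f_j$ and $y_j$ converge locally uniformly to entire functions $f$ and $y$. On $E_{r_j}$ we have $f=f_{j-1}\exp\sum_{i\ge j}\epsilon_i$. So the zeroes of $f$ are simple and are exactly the points of the clusters. By (4), $\log|c(q)|$ stays bounded at each of them, so $y'(q)\ne0$. Let $x$ be a primitive of $f$. Then (T1) holds.

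\emph{Asymptotics.} On $E_0$, both $y-y_0$ and $\log(f/f_0)$ are $O(\varphi)$. Hence $y\sim\hat y$ and $f\sim\hat X'/\hat X$. The derivative of $x+\log v$ is $f-v^{-1}=O(|z|^{-2})$. The set $E_0$ contains the outward ray through each of its non-zero points, and it meets each large circle in a connected arc. Integrating along these rays and arcs shows that $x+\log v$ has a limit at infinity in $E_0$, and that its expansion is obtained by termwise integration. So for a suitable constant of integration we have $e^x\sim\hat X$. This is (T3).

\emph{Summability.} Fix $L$. For all but finitely many $j$, we have
\[
K_j\ge L,\qquad N_j\ge L+3,\qquad\text{and either $2d_j>L$ or $m_j>N_j\chi_j$.}
\]
For the last condition, note that only finitely many $(g,n)$ have $2d\le L$, and for each of them $m>(d+\sqrt m)\chi$ when $m$ is large.

Let $q$ lie in the $j$-th cluster for such a $j$. By (3) and (4), the bounds
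\[
|c(q)|\le e\,R_j^{1-N_j},\qquad \xi_l(q)=0,\qquad |\eta_l(q)|\le2\qquad(l\le L)
\]
hold for every pair $(f_i,y_i)$ with $i\ge j$, and hence for the limit. Points of the $j$-th cluster are at distance at least $1/P_j$ from each other, and at distance at least $1$ from all other clusters. Since $P_j\le R_j$, we get $\|q\|_L\le(2L+3)R_j$. So the $j$-th cluster contributes at most
\begin{equation}\label{eq:dominate}
P_j\cdot e\,R_j^{1-N_j}\big((2L+3)R_j\big)^L\le e\,(2L+3)^L\,2^{-j}
\end{equation}
to the sum in (T2). This proves (T2), so the limit curve is tame.

\emph{The coefficients.} Fix $k$. By Proposition~\ref{prop:convergence}, the number $a_k$ of the limit curve is the series obtained from \eqref{eq:structure} and \eqref{eq:leg}. Each term is the limit of the corresponding term for $(f_i,y_i)$ as $i\to\infty$, because the local data at each point converge.

Take $L>2d_k+m_k$. Then each term is bounded by a constant times $\prod_a|c(q_a)|\,\|q_a\|_L^L$. The bounds leading to \eqref{eq:dominate} are uniform in $i$. On the finitely many remaining clusters, the local data converge and so are bounded. By dominated convergence, $a_k$ is the limit of its values on the configurations of $(f_i,y_i)$.

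These values equal $b_k$ for $i\ge k$, by (2). Hence $a_k=b_k$ for every $k$. By Lemma~\ref{lem:targets}, the curve has the prescribed hook numbers.
\end{proof}

\section{Hurwitz numbers of arbitrary cut-and-join operators}\label{sec:CJ}

We return to the setting of \cite[Section 2.3]{HK26}. Let $E_{l,l'}$, for half-integers $l$ and $l'$, be the normally ordered matrix units acting on Fock space, and let $J_k$ be the Heisenberg operators. Consider an operator
\begin{equation}\label{eq:W}
W=\sum_{k\ge-k_0}\ \sum_{l\in\Z+\frac12}w_k\big(l+\tfrac k2,\hbar\big)E_{l+k,l},\qquad w_k(s/\hbar,\hbar)\in\hbar^{-1}\C[[s,\hbar^2]],
\end{equation}
and arbitrary complex numbers $s_1,s_2,\dots$. The index $k$ is the leakiness. The associated Hurwitz numbers have the generating series
\[
Z_{\beta W}=\frac{\big\langle e^{\sum_kp_kJ_k/k}\,e^{\beta W}e^{\sum_ks_kJ_{-k}/(k\hbar)}\big\rangle}{\big\langle e^{\beta W}e^{\sum_ks_kJ_{-k}/(k\hbar)}\big\rangle}.
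\]
As recalled in \cite[Section 2.3]{HK26}, this is a KP $\tau$-function, and the condition on $w_k$ gives it the genus expansion \eqref{eq:Z}. Indeed, by Wick's theorem its logarithm is a sum over connected graphs, in which a vertex of valence $r$ has weight in $\hbar^{r-2}\C[[\hbar^2]]$.

In general the numbers $h_{g;\mu}$ lie in $\C[[\beta]]$. If $k_0=0$, then $W$ is lower triangular and we may set $\beta=1$. Theorems~\ref{thm:main} and~\ref{thm:Lambert} now give the following.

\begin{corollary}\label{cor:CJ}
Let $W$ be as in \eqref{eq:W}.
\begin{enumerate}
\item If $W$ is lower triangular, then all Hurwitz numbers in $Z_W$ are computed by topological recursion on one tame spectral curve.
\item For leakiness of either sign, any finitely many of the series $h_{g;\mu}\in\C[[\beta]]$ are computed, to all orders in $\beta$, by topological recursion on one Lambert curve over $\C[[\beta]]$.
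\end{enumerate}
\end{corollary}

In (1), the series expressing $\hat y$ in terms of $\hat X$ is determined by $\omega_{0,1}$. So whenever the Hamiltonian flow curve of \cite[Section 5]{HK26} is defined, our curve has the same expansion of $y$ in $X=e^x$. The quantum corrections of $W$ are carried by terms that are invisible in this expansion.

\begin{example}
For $k>0$, the operator of the original $k$-leaky Hurwitz numbers of \cite{CMR25} differs from the leaky completed cycles operator by a multiple of $\hbar J_{-k}$. Hahn and Kramer observe that these numbers are therefore not computed by topological recursion on the Hamiltonian flow curve, and they suggest using blobs \cite[Section 7]{HK26}. By Corollary~\ref{cor:CJ}, these numbers are computed by the recursion \eqref{eq:TR}, without blobs, on a tame curve asymptotic to that curve.
\end{example}

\begin{thebibliography}{ABDKS25}

\bibitem[ABDKS23]{ABDKSa} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{KP integrability through the $x$--$y$ swap relation}, arXiv:2309.12176.

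\bibitem[ABDKS24a]{ABDKSb} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Any topological recursion on a rational spectral curve is KP integrable}, arXiv:2406.07391.

\bibitem[ABDKS24b]{ABDKSc} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Degenerate and irregular topological recursion}, arXiv:2408.02608.

\bibitem[ABDKS25]{ABDKSd} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Blobbed topological recursion and KP integrability}, arXiv:2505.03545.

\bibitem[ACEH20]{ACEH20} A.~Alexandrov, G.~Chapuy, B.~Eynard, and J.~Harnad, \emph{Weighted Hurwitz numbers and topological recursion}, Comm. Math. Phys. 375 (2020).

\bibitem[BCCG22]{BCCG} V.~Bonzom, G.~Chapuy, S.~Charbonnier, and E.~Garcia-Failde, \emph{Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces}, arXiv:2206.14768.

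\bibitem[BDKS20]{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, arXiv:2012.14723.

\bibitem[BKW24]{BKW} V.~Bouchard, R.~Kramer, and Q.~Weller, \emph{Topological recursion on transalgebraic spectral curves and Atlantes Hurwitz numbers}, arXiv:2304.07433.

\bibitem[BS17]{BS17} G.~Borot and S.~Shadrin, \emph{Blobbed topological recursion: properties and applications}, arXiv:1502.00981.

\bibitem[CEO06]{CEO06} L.~Chekhov, B.~Eynard, and N.~Orantin, \emph{Free energy topological expansion for the 2-matrix model}, J. High Energy Phys. 12 (2006), 053.

\bibitem[CMR25]{CMR25} R.~Cavalieri, H.~Markwig, and D.~Ranganathan, \emph{Pluricanonical cycles and tropical covers}, Trans. Amer. Math. Soc. 378 (2025).

\bibitem[DN89]{DN89} B.~A.~Dubrovin and S.~M.~Natanzon, \emph{Real theta-function solutions of the Kadomtsev--Petviashvili equation}, Math. USSR-Izv. 32 (1989).

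\bibitem[EO07]{EO07} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[Eyn07]{Eyn07} B.~Eynard, \emph{Recursion between Mumford volumes of moduli spaces}, arXiv:0706.4403.

\bibitem[Gai87]{Gai87} D.~Gaier, \emph{Lectures on complex approximation}, Birkh\"auser, 1987.

\bibitem[GJZ23]{GJZ} S.~Guo, C.~Ji, and Q.~Zhang, \emph{A generalization of the Witten conjecture through spectral curve}, arXiv:2309.12271.

\bibitem[HB21]{HB21} J.~Harnad and F.~Balogh, \emph{Tau functions and their applications}, Cambridge University Press, 2021.

\bibitem[HK26]{HK26} M.~A.~Hahn and R.~Kramer, \emph{Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers}, arXiv:2603.06094.

\bibitem[NZ15]{NZ} S.~Natanzon and A.~Zabrodin, \emph{Formal solution to the KP hierarchy}, arXiv:1509.04472.

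\bibitem[Ok00]{Ok00} A.~Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000).

\bibitem[Wel26]{Wel26} Q.~Weller, \emph{Topological recursion on spectral curves with infinite ramification loci}, arXiv:2609.00517.

\end{thebibliography}

\end{document}
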